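\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[Eventual Regularity and Concavity]{Eventual Regularity of the Free Boundary
and Eventual Concavity in Degenerate Parabolic Fully Nonlinear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Cauchy problem for $u_t=F(D^2u^m)$, $m>1$, where $F$ is uniformly
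elliptic and positively homogeneous of order one. For all continuous, nonnegative and
compactly supported data, we prove that the free boundary of the maximal viscosity
solution becomes a $C^{1,\alpha}$ hypersurface in finite time, and that the pressure
becomes $C^1$ up to it. If $F$ is concave, then in finite time the support becomes
convex and the square root of the pressure becomes strictly concave on the whole
support. The operator need not be differentiable or rotationally invariant, and the
data need not satisfy any nondegeneracy or geometric condition.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the large time geometry of the flow
\begin{equation}\label{eq-u}
\begin{cases}
u_t=F(D^2u^m)&\text{in }\R^n\times(0,\infty),\quad m>1,\\
u(\cdot,0)=u_0\in C_c(\R^n),&u_0\ge0,\quad u_0\not\equiv0.
\end{cases}
\end{equation}
With $\gamma=m-1$, the pressure $v=\frac m{m-1}u^{m-1}$ solves
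\begin{equation}\label{P}
v_t=F(\gamma vD^2v+Dv\otimes Dv).
\end{equation}
The set $\Omega(t)=\{v(\cdot,t)>0\}$ is bounded, and its boundary is a free boundary.
At first it may be rough, it may wait, and it may change its topology. We show that
all of this ends in finite time.
\begin{enumerate}[(A)]
\item For every uniformly elliptic and positively homogeneous $F$, and for all large
$t$, the free boundary is of class $C^{1,\alpha}$, the pressure is $C^1$ up to it, and
Darcy's law $v_t=F(Dv\otimes Dv)>0$ holds at each of its points
(Theorem \ref{thm-reg}).
\item If $F$ is also concave, then for all large $t$ the set $\Omega(t)$ is convex and
$D^2\sqrt v<0$ at every point of $\Omega(t)$ (Theorem \ref{thm-conc}).
\end{enumerate}
The limit shape of $\Omega(t)$ is a dilate of $\{V>0\}$, where $(\beta,V)$ solves the
nonlinear eigenvalue problem
\begin{equation}\label{NLEV}
F(\gamma VD^2V+DV\otimes DV)+\beta x\cdot DV+(1-2\beta)V=0,\qquad 0\le V\in C_c(\R^n).
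\end{equation}

For the Laplace operator these statements belong to the classical theory of the porous
medium equation, \cite{Va}. Convergence to the Barenblatt solution is due to Friedman
and Kamin \cite{FK}. Under a nondegeneracy condition on the data, Caffarelli, V\'azquez
and Wolanski \cite{CVW} and Caffarelli and Wolanski \cite{CW} obtained Lipschitz and
$C^{1,\alpha}$ regularity for large times, and Koch \cite{Ko} obtained smoothness.
Kienzler, Koch and V\'azquez \cite{KKV} removed that condition. Daskalopoulos, Hamilton
and Lee \cite{DHL} proved that square-root concavity is preserved, and Lee and V\'azquez
\cite{LV} proved eventual concavity of the pressure. See \cite{LWZ} for recent work.

Less is known for nonlinear $F$. Self-similar asymptotics were found by Armstrong and
Trokhimtchouk \cite{AT} when $m=1$, and by Hulshof and V\'azquez \cite{HV} when $m>1$ and
$F$ is a piecewise linear function of the trace. Chang-Lara and Santos \cite{CS} proved
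H\"older estimates for non-variational equations of porous medium type; see also
\cite{Y}. Our starting point is the work of Kim and Lee \cite{KL} on the Dirichlet
problem in a bounded convex domain, where positive data produce no free boundary. They
proved square-root concavity of the limit profile for concave $F$. Their eventual
concavity theorem for $m>1$ holds on compact subsets and assumes that $F$ is
differentiable, which by homogeneity makes $F$ linear. We know of no earlier result like
(A) or (B) for general Bellman or Isaacs operators.

\subsection{}
Let $\cM^\pm$ be the Pucci operators with ellipticity constants $0<\lambda\le\Lambda$.
We always assume that, for symmetric matrices $X,Y$,

$(F1)$ $\cM^-(X-Y)\le F(X)-F(Y)\le\cM^+(X-Y)$,

$(F2)$ $F(sX)=sF(X)$ for $s\ge0$.

\noindent In Section \ref{sec-conc}, and only there, we add

$(F3)$ $F$ is concave.

Subsolutions and supersolutions of \eqref{P} are continuous, nonnegative, and understood
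in the viscosity sense, \cite{CIL}. Subsolutions need to be tested only where they are
positive. \emph{The} solution of \eqref{eq-u} is the limit of solutions with positive
data. It is the largest bounded viscosity solution (Proposition \ref{prop-max}), and
for the Laplacian it is the usual weak solution.

\subsection{}
The classical proofs meet three obstacles.
\begin{enumerate}[(i)]
\item They rest on the Aronson--B\'enilan bound for $\Delta v$, \cite{AB}, and on
Aleksandrov reflection. Here solutions need not be $C^2$, and reflections do not preserve
the equation. We use Bernstein's technique in a form which needs only first derivatives;
viscosity versions of it go back to Barles \cite{Ba}. It gives a cone of monotonicity,
and the inequality
\[
v_t+\frac vt\ge\lambda|Dv|^2 .
\]
The weaker bound $v_t\ge-v/t$ is the homogeneity estimate of \cite{BC}.

\item Mass is not conserved, and $(\beta,V)$ is not explicit. As in \cite{AT}, we squeeze
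a solution between two members of a monotone family. The difficulty is to carry an
interior gain to a free boundary whose regularity is not yet known. This is done in
Lemma \ref{lem-layer}. The last step to (A) follows the improvement of monotonicity of
\cite{C1,CW}, with a family of subsolutions built by a sup-convolution in time.

\item We have no $C^2$ estimates up to the free boundary, so (B) cannot be deduced from
the convergence to $V$. We show instead that the set where $\sqrt v$ differs from its
concave envelope is confined to a layer along the free boundary, and that a layer of
thickness $d$ is halved in time $Cd$. Hence it disappears in finite time. The iteration
is in the spirit of \cite{C2}.
\end{enumerate}

\subsection{}
Section \ref{sec-pre} collects the basic tools, and Section \ref{sec-grad} contains the
gradient estimates. The asymptotic behavior is studied in Section \ref{sec-asym}.
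Statements (A) and (B) are proved in Sections \ref{sec-reg} and \ref{sec-conc}.

\smallskip
\noindent\textbf{Notations.}

$\bullet$ Universal constants depend only on $n,m,\lambda,\Lambda$. The positive
constants $c,C,\alpha$ may change from line to line.

$\bullet$ $D$ is the spatial gradient. $B_r$ is a ball in $\R^n$, and $\cB_r$ is a ball in
space-time.

$\bullet$ We write $v_1\prec v_2$ on a set $E$ if $v_1<v_2$ on the closure of
$E\cap\{v_1>0\}$.

$\bullet$ For a compact set $\cK\subset\R^n\times[t_0,t_1]$, $\p_p\cK$ is the union of its
boundary relative to this strip and its section at $t=t_0$.

\section{Preliminaries}\label{sec-pre}

The following facts will be used throughout. As usual, viscosity inequalities also hold
at points where the contact is only from earlier times.

\begin{enumerate}
\item{[\emph{Scaling}]} Equation \eqref{P} is invariant under translations and under
\[
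T_kv(x,t)=kv(x,kt),\qquad S_av(x,t)=a^2v(x/a,t),\qquad k,a>0.
\]
$T_k$ commutes with $S_a$ and with spatial translations. The generators of $T_k$ and
$S_a$ are
\[
N=v+tv_t,\qquad J=2v-x\cdot Dv.
\]

\item{[\emph{Interior estimates}]} Where $v>0$, the function $w=v^{m/\gamma}$ solves
\begin{equation}\label{eq-w}
w_t=\gamma vF(D^2w).
\end{equation}
This is uniformly parabolic where $v$ lies between positive constants. There we have
the Krylov--Safonov H\"older estimate and the weak Harnack inequality, \cite{W,CKS}. We use
the latter as follows. Suppose $h\ge0$ satisfies $h_t\ge\cM^-(D^2h)-C(|Dh|+h)-a$ in a
cylinder, and $h\ge b$ on a subset of measure $\sigma$ of an interior subcylinder. Then
$h\ge cb-Ca$ on each strictly later interior subcylinder, with constants depending also
on $\sigma$ and on the cylinders.

\item{[\emph{Differences}]} Let $v_1$ be a supersolution and $v_2$ a subsolution, both
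between positive constants. Suppose one of them is Lipschitz in $t$ with constant $M$.
Then $h=w_1-w_2$ satisfies, with new ellipticity constants,
\begin{equation}\label{eq-diff}
h_t\ge\cM^-(D^2h)-CM|h|.
\end{equation}
Indeed, the theorem on sums \cite[Theorem 8.3]{CIL} gives jets with
$a_1\ge\gamma v_1F(X_1)$ and $a_2\le\gamma v_2F(X_2)$. If, say, $|a_2|\le CM$, we multiply the
second inequality by $v_1/v_2$ and subtract.

\item{[\emph{Barriers}]} Put $\beta_-=\frac{\lambda}{n\gamma\Lambda+2\lambda}$ and
$\beta_+=\frac{\Lambda}{n\gamma\lambda+2\Lambda}<\frac12$. By direct computation,
\[
b^-=\frac{\beta_-}{2\lambda t}\big(a^2t^{2\beta_-}-|x|^2\big)_+,\qquad
b^+=\frac{\beta_+}{2\Lambda t}\big(a^2t^{2\beta_+}-|x|^2\big)_+
\]
are a subsolution and a supersolution of \eqref{P}; compare \cite{KL}. The function
$g(t)(|x|^2+\e)$ is a supersolution if $g>0$ and $g'=(2n\gamma+4)\Lambda g^2$.
\end{enumerate}

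\begin{lemma}[Comparison principle]\label{lem-cp}
Let $v_1$ be a subsolution and $v_2$ a supersolution of \eqref{P} near a compact set
$\cK\subset\R^n\times[t_0,t_1]$. If $v_1\prec v_2$ on $\p_p\cK$, then $v_1\le v_2$ in $\cK$.
\end{lemma}

\begin{proof}
By compactness there is $r\in(0,1)$ such that $v_1(x,t)\le v_2(y,t)$ whenever
$(x,t)\in\p_p\cK$ and $|x-y|\le r$. Put
\[
s=|x-y|^2-\frac{r^2}2+\kappa(t-t_0),\qquad \kappa=\frac{r^2}{4(t_1-t_0)}.
\]
For $0<\e\ll\delta$, let $\phi:\R\to(\e,\infty)$ solve $\phi'=\delta\log(\phi/\e)$ with
$\phi(0)=\delta$. Then $\phi'>0$ and $\phi\phi''=\delta\phi'$. As $\e\to0$, $\phi(s)$ tends to
$0$ for $s<0$ and to $\infty$ for $s>0$. We claim that, for small $\delta$ and then
small $\e$,
\[
v_1(x,t)-v_2(y,t)<\phi(s)\qquad\text{for }(x,t)\in\cK,\ |x-y|\le r .
\]
Taking $y=x$ and $\delta\to0$ then proves the lemma.

Suppose equality occurs for a first time. Then $(x,t)\notin\p_p\cK$, $v_1(x,t)>0$, and
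$s\le o(1)$ as $\e\to0$, so that $|x-y|<r$. If $s>0$, then $|x-y|\ge r/2$, and moving $y$
towards $x$ by a distance $o(1)$ reduces $\phi(s)$ to $\delta/2$. This would raise
$v_2(y,t)$ by at least $\delta/2$, against uniform continuity. Hence $\phi(s)\le\delta$.

The theorem on sums gives jets $(a_i,p,X_i)$ of $v_i$ with $a_1-a_2\ge\kappa\phi'$.
Testing its matrix inequality on the vectors $(\sqrt{v_1}\,\xi,\sqrt{v_2}\,\xi)$, we get
\[
v_1X_1-v_2X_2\le C(\sqrt{v_1}-\sqrt{v_2})^2(\phi''+\phi')I\le C\phi\,(\phi''+\phi')I
\le2C\delta\phi' I.
\]
By \eqref{P} and $(F1)$, $\kappa\phi'\le C\delta\phi'$. This is false for small $\delta$.
\end{proof}

Comparing with $g(t)(|x-x_0|^2+\e)$, where $g(t_0)=2M/r^2$, and letting $\e\to0$, we obtain
the next statement.

\begin{corollary}[Finite propagation]\label{cor-fp}
Let $v\le M$ be a subsolution in $B_r(x_0)\times[t_0,t_1]$ which vanishes at $t=t_0$. If
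$t_1-t_0\le cr^2/M$, then $v(x_0,t_1)=0$.
\end{corollary}

\begin{lemma}[Positive solutions]\label{lem-pos}
\begin{enumerate}[(i)]
\item Suppose a solution lies between two positive constants in a cylinder and is
locally Lipschitz in $t$. Then $v_t$ and $Dv$ have interior $C^\alpha$ bounds which depend
only on these two constants, the cylinder and $n,m,\lambda,\Lambda$.
\item Smooth, positive, periodic data have a periodic solution with
$\min v_0\le v\le\max v_0$ which is Lipschitz in $t$ on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We apply \eqref{eq-diff} in both directions to difference quotients in $t$. It shows
that $w_t$ is H\"older continuous, and satisfies the Pucci inequalities with right-hand
side $C\sup w_t^2$. Let $d$ be the parabolic distance to the parabolic boundary of a
slightly smaller cylinder. Take a point where $d^2|w_t|$ is largest, and put $M=|w_t|$
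there. If $d^2M\ge4$, then $|w_t|\le4M$ on the backward cylinder of radius $r=M^{-1/2}$.
The H\"older estimate for $w_t/M$ at this scale shows that $w$ changes by at least $c$ in
that cylinder. The H\"older estimate for $w$ bounds the change by $C(r/d)^\alpha$. Hence
$d^2M\le C$. The bound for $Dv$ now follows from \eqref{eq-diff} for spatial increments, by
the iteration in \cite[Section 5.3]{CC}.

(ii) A solution is obtained by freezing and mollifying the coefficient in \eqref{eq-w},
and using Schauder's fixed point theorem and the H\"older estimate. Positive periodic
solutions with ordered data are ordered, by Lemma \ref{lem-cp} on the torus and $T_k$ with
$k\downarrow1$. Suppose that $|v(\cdot,t_0+\e)-v(\cdot,t_0)|\le M\e\,v(\cdot,t_0)$ for small $\e$.
This holds at $t_0=0$ because of the barriers $v_0\pm Ct$. With $k_\pm=1\pm M\e$,
comparison gives
\[
k_-v(x,t_0+k_-s)\le v(x,t_0+\e+s)\le k_+v(x,t_0+k_+s).
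\]
So $v$ is Lipschitz in $t$ on $[t_0,t_0+\frac1{2M}]$. By (i), $M$ can be taken independent of
$t_0$ away from $t_0=0$, and the argument continues for all time.
\end{proof}

\section{Gradient estimates}\label{sec-grad}

For a function $H(x,t,z)$ and a vector $p$, we write
\[
\Xi=H_{xx}+H_{xz}\otimes p+p\otimes H_{xz}+H_{zz}\,p\otimes p .
\]

\begin{lemma}[Bernstein's inequality]\label{lem-B}
Let $v>0$ be a $C^1$ solution, let $H$ be $C^2$, and let $\xi\in\R^n$. Suppose that
$\xi\cdot Dv+H(x,t,v)-v_t$ vanishes at a point, and is nonpositive nearby up to that time.
Then there is a symmetric matrix $\lambda I\le A\le\Lambda I$ such that at this point, with
$p=Dv$ and $P=Ap\cdot p$,
\[
\cE:=\gamma v\tr(A\Xi)+2Ap\cdot H_x+H_zP-H_t+\frac{v_t-P}{v}H\le0 .
\]
\end{lemma}

\begin{proof}
Let $b$ be the value of $H_z$ at the point. Put $\psi=bv+\xi\cdot Dv-v_t$ and
$\tilde v=(1+\e b)v(x+\e\xi,t-\e)$. By $(F2)$,
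\[
F\Big(\gamma D^2v+\frac{Dv\otimes Dv}v\Big)=\frac{v_t}v,\qquad
F\Big(\gamma D^2\tilde v+\frac{D\tilde v\otimes D\tilde v}{\tilde v}\Big)
=(1+\e b)\frac{\tilde v_t}{\tilde v}.
\]
All the first order terms are continuous, so we may subtract these equations in the
viscosity sense, using $(F1)$. Since $(\tilde v-v)/\e\to\psi$ locally uniformly, every $\vp$
touching $\psi$ from above satisfies, for some $A$,
\[
\gamma v\tr(AD^2\vp)+2Ap\cdot D\vp-\vp_t+\frac{v_t-P}v\,\psi\ge bv_t .
\]
By hypothesis $\vp=bv-H(x,t,v)$ touches $\psi$ from above. The term linear in $v$ cancels
in the Taylor expansion of $\vp$. Therefore $\vp$ has a second order parabolic expansion,
with $D\vp=-H_x$, $\vp_t=-H_t$ and $D^2\vp=-\Xi$. Inserting these values and $\psi=bv-H$
gives $\cE\le0$.
\end{proof}

\begin{lemma}[Aronson--B\'enilan inequality]\label{lem-ab}
Let $0<v\le M$ be a $C^1$ solution in $B_{2r}\times(0,t_1]$, and let $0<\e<1$. Then
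\[
v_t+\Big(\frac{1+\e}t+\frac{C_\e M}{r^2}\Big)v\ge(1-\e)\lambda|Dv|^2
\qquad\text{in }B_r\times(0,t_1].
\]
\end{lemma}

\begin{proof}
After shrinking the cylinder slightly and scaling, $v$ is positive and $C^1$ on
$\overline B_1\times[0,t_1]$. Put $\lambda'=(1-\e)\lambda$ and
$W=\frac{1+\e}t+b(1-|x|^2)^{-2}$. Then
\[
W^2+W_t\ge\tfrac\e2W^2,\qquad |W_x|\le Cb^{-1/2}W^{3/2},\qquad |W_{xx}|\le Cb^{-1}W^2 .
\]
The function $\lambda'|Dv|^2-Wv-v_t$ is negative near the parabolic boundary. Suppose it has
a first zero. There we apply Lemma \ref{lem-B} with $\xi=2\lambda'p$ and
$H=-|\xi|^2/(4\lambda')-Wz$. Writing $P_0=\lambda'|p|^2$, we find
\[
\cE=\frac{(P-P_0)P_0}v+v(W^2+W_t)-\gamma v^2\tr(AW_{xx})-2mv\,Ap\cdot W_x .
\]
The first two terms add up to at least $c_\e(|p|^4/v+vW^2)$. The other two are bounded by
\[
C\frac Mb\,vW^2+C\Big(\frac Mb\Big)^{1/2}\Big(\frac{|p|^4}v\Big)^{1/4}(vW^2)^{3/4}.
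\]
So $\cE>0$ if $b=C_\e M$, which is a contradiction.
\end{proof}

The next estimate takes the place of the reflection argument. Its constant does not
depend on a lower bound for $v$.

\begin{lemma}[Cone of monotonicity]\label{lem-cone}
Let $v\le M$ be a solution from Lemma \ref{lem-pos}(ii) whose data are constant in $B_{2r}$.
Then $|Dv|\le C(v_t+Cv)$ in $B_{r/2}\times(0,t_1]$, where $C$ depends only on $M,r,t_1$ and
universal constants.
\end{lemma}

\begin{proof}
We may take $r=1$. Extend $v$ to $B_2\times(-1,0)$ by its constant value. The extension is a
solution, and it is $C^1$ by Lemma \ref{lem-pos}(i). Lemma \ref{lem-ab} gives
\begin{equation}\label{eq-loc}
v_t+b_0v\ge\tfrac\lambda2|Dv|^2\qquad\text{in }\overline B_1\times[0,t_1].
\end{equation}
For large constants $b>b_0$ and $\kappa$, put $\zeta=(1-|x|^2)^2e^{-\kappa t}$ and
\[
H=-ze^\sigma-bz,\qquad\sigma=\frac{|\xi|-\zeta}z,\qquad
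G=\max_{\xi\in\R^n}\big(\xi\cdot Dv+H(x,t,v)-v_t\big).
\]
It is enough to prove $G<0$, since $|\xi|=\zeta$ then yields $\zeta|Dv|\le v_t+(b+1)v$.

Suppose $G\ge0$ at some point. By \eqref{eq-loc} the maximizing $\xi$ is not zero. Hence
$|p|=e^\sigma$, and
\[
\tfrac\lambda2|p|^2+(b-b_0)v\le v_t+bv\le|p|\,(\zeta+v\log|p|).
\]
With constants independent of $b$ and $\kappa$, we deduce in turn
\begin{equation}\label{eq-three}
|p|\le C,\qquad |p|\le C(\zeta+v),\qquad (b-b_0)v\le v_t+bv\le|p|\zeta+Cv .
\end{equation}
For large $b$ this forces $|p|\zeta>0$. Thus $G<0$ on the parabolic boundary of
$B_1\times(0,t_1]$. At a first zero of $G$ we freeze $\xi$ and use Lemma \ref{lem-B}. Here
$H_x=|p|\zeta_x$, $H_z=|p|(\sigma-1)-b$ and
$\Xi=|p|\zeta_{xx}-\frac{|p|}v(\zeta_x+\sigma p)^{\otimes2}$, so that
\begin{align*}
\cE=|p|\big[&\gamma v\tr(A\zeta_{xx})-\gamma A(\zeta_x+\sigma p)\cdot(\zeta_x+\sigma p)\\
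&+2Ap\cdot\zeta_x+\sigma P+\kappa\zeta\big]-(|p|+b)v_t .
\end{align*}
We have $|\zeta_x|^2\le16\zeta$ and $(1+\sigma^2)|p|^2\le C|p|$. Together with \eqref{eq-three},
this gives
\[
\cE\ge(\kappa-b-C)|p|\zeta+(b^2-Cb-C)v .
\]
The right-hand side is positive if first $b$ and then $\kappa$ is large, a contradiction.
\end{proof}

\begin{proposition}[The maximal solution]\label{prop-max}
For $0\le v_0\in C_c(\R^n)$, there is a largest bounded solution $v$ of \eqref{P} with data
$v_0$. It is $C^1$ in $\{v>0\}$, where it satisfies
\begin{equation}\label{AB}
N=v+tv_t\ge\lambda t|Dv|^2 .
\end{equation}
Moreover, $|Dv|\le C(v_t+Cv)$ in $\{v>0\}$, uniformly for bounded $t$ and for $x$ in compact
subsets of $\R^n\setminus\supp v_0$. Finally, the modulus of continuity of $v$ near a time
$t_0>0$ depends only on $t_0$, on $\max v(\cdot,t_0/2)$ and on universal constants.
\end{proposition}

\begin{proof}
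Take smooth data $v_0^j$ of period $j$ with $v_0<v_0^j\le v_0+1/j$ on the period cube, and
constant there outside the $1/j$-neighborhood of $\supp v_0$. Letting $r\to\infty$ and $\e\to0$
in Lemma \ref{lem-ab}, we see that the solutions $v^j$ satisfy \eqref{AB}. Integration along
a segment in the variables $(x,\log t)$ shows that they also satisfy
\begin{equation}\label{Har}
t_1v(x,t_1)\le t_2v(y,t_2)+\frac{|x-y|^2}{4\lambda\log(t_2/t_1)},\qquad 0<t_1<t_2 .
\end{equation}

Any solution with property \eqref{Har} obeys a H\"older estimate (compare \cite{CS}). To see
this, let $v\le M$ in $B_r\times I$, where $I=\{|t-t_0|\le Lr^2/M\}$, $Lr^2/M\le t_0/3$, and $L$
is large and universal. If $v\ge M/8$ in the part of this cylinder where
$|t-t_0|\le Lr^2/(2M)$, the uniformly parabolic estimate applies. Otherwise \eqref{Har} gives
$v\le M/2$ on the bottom of $B_r\times I$. The equation is uniformly parabolic where
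$v\ge M/2$, so $v\le(1-c)M$ in $B_{r/2}\times I$. We then repeat the argument with $r/2$ and
$(1-c)M$.

Thus a subsequence of $v^j$ converges locally uniformly to a solution $v$, which takes the
initial data because of paraboloid barriers. By Lemma \ref{lem-pos}(i), the convergence is
$C^1$ locally in $\{v>0\}$. So \eqref{AB}, \eqref{Har} and Lemma \ref{lem-cone} pass to the
limit. Any bounded solution with data $v_0$ has bounded support on bounded time intervals,
by Corollary \ref{cor-fp}. By Lemma \ref{lem-cp} it lies below $v^j$ there for large $j$.
\end{proof}

\begin{lemma}[Growth near the free boundary]\label{lem-growth}
For each $L>1$ there is $\eta_L>0$ with the following property. Let $v$ be a solution which
is $C^1$ and satisfies \eqref{AB} in $\{v>0\}$. If $v(\cdot,t_0/L)=0$ in $B_r(x_0)$ and
$0<t_0v(x_0,t_0)\le\eta_Lr^2$, then $t_0v_t\ge2v$ at $(x_0,t_0)$.
\end{lemma}

\begin{proof}
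By scaling, let $x_0=0$, $t_0=1$ and $v(0,1)=1$, so that $r$ is as large as we wish. Put
\[
H=zQ,\qquad Q=3-t-\delta^2(\log z)^2-\e^2|x|^2 ,
\]
and let $E$ be the set where $1/L\le t\le1$, $v>0$ and $v_t\le H(x,t,v)$. It suffices to show
that $E$ is empty. On $E$, \eqref{AB} gives $Q\ge-L$ and $|p|^2\le Cv$, with $C$ depending on
$L$. Hence $|\log v|\le C/\delta$ and $|x|\le C/\e$. If $r>C/\e$, then $E$ is a compact subset of
$\{v>0,\ t>1/L\}$, and Lemma \ref{lem-B} applies at an earliest point of $E$. With primes
denoting derivatives in $\log z$,
\begin{align*}
\frac\cE v&=1+Q^2+(mQ'+\gamma Q'')\frac Pv+\gamma v\tr(AQ_{xx})+2mAp\cdot Q_x\\
&\ge1-C\delta-C\e^2v-C\e\sqrt v .
\end{align*}
Since $v\le e^{C/\delta}$, this is positive if first $\delta$ and then $\e$ is small. This is a
contradiction.
\end{proof}

\section{Asymptotic Behavior}\label{sec-asym}

Let $v$ be the maximal solution with data $v_0\not\equiv0$. Its decay rate is not known in
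advance, so we measure it against its own size:
\[
R(t)^2=t\max v(\cdot,t),\qquad \rho(x,t)=\frac{t\,v(x,t)}{R(t)^2}\in[0,1].
\]
The normalized flows $v^s=S_{1/R(s)}T_sv$ have $R(1)=1$. By \eqref{AB}, $R$ is nondecreasing.
Hence, by Proposition \ref{prop-max}, the $v^s$ are equicontinuous locally in $t>0$.

\begin{lemma}\label{lem-shape}
There are universal constants $C_0$ and $c_0>2\eta>0$, and a time $t_*$ depending on $v_0$,
such that the following holds for $t\ge t_*$.
\begin{enumerate}[(a)]
\item $cL^{\beta_-}\le R(Lt)/R(t)\le L^{1/2}$ for $L\ge1$.
\item $\Omega(t)\subset B_{C_0R(t)}$, and $\rho\ge c_0$ in $B_{c_0R(t)}$.
\item $tv_t\ge2v$ where $0<\rho\le2\eta$.
\item Suppose, after scaling, that $t_*\le1=R(1)$. Let $v'$ be a solution which lies on one
side of $v$ for $t\ge1$, and let $0<\e\le1$. If $|v'-v|\ge\e$ on a subset of
$B_{c_0}\times[1,2]$ of measure $\sigma$, then $|v'-v|\ge c(L,\sigma)\e$ on
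$\{\rho\ge\eta/2,\ 4\le t\le L\}$.
\item $c\le tN/R^2\le C$ and $t|Dv|/R\le C$ where $\rho\ge\eta/2$.
\item $|Dv|/N$ is bounded in $\{v>0\}$ on compact time intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Comparison with constants shows that $R^2/t$ is nonincreasing. Let $x_t$ be a maximum
point of $v(\cdot,t)$. By \eqref{Har}, $2t\,v(x,2t)\ge R(t)^2-C|x-x_t|^2$. Placing a translate
of $b^-$ below this paraboloid, we get
\begin{equation}\label{eq-low}
Lt\,v(x,Lt)\ge c\big(cL^{2\beta_-}R(t)^2-|x-x_t|^2\big),\qquad L\ge2 .
\end{equation}
This proves (a) for all $t>0$. By Corollary \ref{cor-fp},
$\Omega(2t)\subset\Omega(t)+B_{CR(t)}$. Summing over dyadic times with the help of (a) gives
$\Omega(t)\subset\supp v_0+B_{CR(t)}$. Since $R(t)\to\infty$, the first part of (b) follows. The
second part follows from \eqref{eq-low} with $L$ large and universal.

(ii) Fix a universal $L_0$ with $\Omega(t/L_0)\subset B_{c_0R(t)/2}$. A point with $\rho<c_0$ lies
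outside $B_{c_0R(t)}$. So Lemma \ref{lem-growth} gives (c) for a small universal $\eta$.

(iii) We claim that each $x$ with $\rho(x,t)\ge\eta/2$ is joined to the origin within
$\{\rho(\cdot,t)>\eta/(4L_0)\}$. Normalize $t=R(t)=1$, and let $O$ be the component of this set
which contains $x$. Suppose $O$ misses $B_{c_0}$. Then $v(\cdot,1/L_0)=0$ in $O$. Also
$v\le\eta/4$ on $\p O\times[1/L_0,1]$, because $tv$ is nondecreasing in $t$. Comparison with
constants gives $v(x,1)\le\eta/4$, which is false.

Now return to the normalization of (d). By equicontinuity, $v$ is bounded below in a
uniform space-time neighborhood of such a curve and of $B_{c_0}\times[1,L]$. There
$\min(|w'-w|,c)$ satisfies \eqref{eq-diff} if $c$ is small. A chain of weak Harnack
inequalities proves (d). Its length is bounded, since the curve lies in a fixed ball.

(iv) The upper bounds in (e) come from Lemma \ref{lem-pos}(i). By (a) and (b), the function
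$s\mapsto s\,v(0,s)$ increases by at least $cR(t)^2$ on $[t/L,t/4]$, for a universal $L$. Its
derivative is $N$. Hence $N\ge cR(t)^2/t$ at some point $(0,s)$, and by Lemma \ref{lem-pos}(i)
in a uniform neighborhood. We normalize at time $s$ and apply (d) to $v'=T_kv$ with
$k\downarrow1$. This proves (e). Finally, (f) follows from (e) where $\rho\ge\eta$, and from (b),
(c) and Proposition \ref{prop-max} where $\rho\le\eta$.
\end{proof}

We call a solution \emph{normal} for $t\ge t_*$ if it is $C^1$ in $\{v>0\}$ and satisfies
\eqref{AB}, \eqref{Har} and (a)--(f). Scalings of a normal solution are normal. By (f), $tv$
is nondecreasing along all sufficiently slow segments directed forward in time. Thus
$\overline{\Omega(t)}\subset\Omega(t')$ for $t<t'$. Since $N>0$, it follows that $T_kv\prec T_{k'}v$
for $k<k'$, at each time $t\ge t_*/k$. So by Lemma \ref{lem-cp}, an inequality between $T_kv$
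and another solution at one such time persists at all later times.

\begin{lemma}[From the interior to the free boundary]\label{lem-layer}
Let $v$ be normal, $t_0\ge2t_*$ and $0<\e\le\e_0$, with $\e_0$ universal.
\begin{enumerate}[(i)]
\item Let $v'$ be a supersolution with $v'\ge T_{e^{-\e}}v$ at $t=t_0$, and $v'\ge v$ on
$\{\rho\ge\eta\}$ for $t_0\le t\le t_1$. Then $v'\ge T_{1-3\e t_0/t}\,v$ in $\R^n$ at each time
$t\in[t_0,t_1]$.
\item Let $v'$ be a subsolution with bounded support, with $v'\le T_{e^{\e}}v$ at $t=t_0$, and
$v'\le v$ on $\{\rho\ge\eta\}$ for $t_0\le t\le t_1$. Then $v'\le T_{1+3\e t_0/t}\,v$ in $\R^n$ at each
time $t\in[t_0,t_1]$.
\item Let $\psi$ be $J$ or $e\cdot Dv$, and let $q_0<q_1$. Suppose $\psi\ge q_0N$ in $\{v>0\}$ for
$t$ near $t_0$, and $\psi\ge q_1N$ on $\{\rho\ge\eta/2\}$ for $t\ge t_0/2$. Then
\[
\psi\ge\big(q_1-3(q_1-q_0)t_0/t\big)N\qquad\text{in }\{v>0,\ t\ge t_0\}.
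\]
\end{enumerate}
\end{lemma}

\begin{proof}
We take $t_0=1$. Let $\cK$ be the part of $\{\rho\le\eta,\ 1\le t\le t_1\}$ over a large closed ball.
By equicontinuity, a shift in time by at most $3\e$ keeps $\cK$ inside $\{\rho\le2\eta\}$. There,
by (c), $v/t$ is nondecreasing in $t$, and $v$ is strictly increasing where it is positive.

(i) On the bottom of $\cK$ we have
\[
v(\cdot,1-3\e)\prec v(\cdot,e^{-2\e})\le e^{-\e}v(\cdot,e^{-\e})\le v'(\cdot,1).
\]
On $\{\rho=\eta\}$ we have $v(x,t-3\e)<v\le v'$. Lemma \ref{lem-cp} gives
$v'\ge v(x,t-3\e)\ge T_{1-3\e/t}v$ in $\cK$. Outside $\cK$ the conclusion follows from the
hypothesis.

(ii) The argument is the same, with $v(x,t+3\e)$ as the upper barrier.

(iii) Let $g_\e$ be $S_{e^\e}$ or the translation by $\e e$, so that $g_\e T_{e^{-q\e}}$ has the
generator $\psi-qN$. A continuous nonnegative function of $\e$ is nondecreasing if it has a
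nonnegative derivative wherever it is positive. Hence, for fixed $t_1$ and small $\e$,
$v'=g_\e T_{e^{-q_1\e}}v$ satisfies the hypotheses of (i), with $(q_1-q_0)\e$ in place of $\e$. We
differentiate the conclusion at $\e=0$.
\end{proof}

\begin{corollary}\label{cor-cone}
For large $t$, $R(t)|Dv|\le CN$ in $\{v>0\}$, with $C$ universal.
\end{corollary}

\begin{proof}
Let $\omega(t)$ be the supremum of $|Dv|/N$ over the times in $[t/2,2t]$. It is locally bounded
by (f). By (e) and Lemma \ref{lem-layer}(iii), $\omega(Lt)\le C/R(t)+6\omega(t)/L$ for $L\ge2$. We
take $L=144$ and use (a) to get $(R\omega)(Lt)\le C+\frac12(R\omega)(t)$.
\end{proof}

\begin{lemma}[Contraction]\label{lem-contr}
Let $v$ be normal, and let $v'$ be a solution with $T_{k_1}v\le v'\le T_{k_2}v$ at some time
$t_0\ge2t_*/k_1$. Then there are $k,C>0$ such that, at all large times $t$,
\[
T_{k(1-Ct^{-\theta})}v\le v'\le T_{k(1+Ct^{-\theta})}v .
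\]
The exponent $\theta>0$ is universal.
\end{lemma}

\begin{proof}
Let $k_1(t)\le k_2(t)$ be the best constants at time $t$. They are nondecreasing and
nonincreasing, respectively. Put $g=\log(k_2/k_1)$. It suffices to prove
$g(100t)\le(1-c)g(t)$, where $c$ depends only on an upper bound for $g$. Indeed, $g\le1$ after
finitely many steps, and from then on $c$ is universal.

By scaling we assume $t=1$, $k_1=1$ and $R(1)=1$. By (b) and (e), $T_{k_2}v-v\ge cg$ on
$B_{c_0}\times[1,2]$. So one of $v'-v$ and $T_{k_2}v-v'$ is at least $cg/2$ on half of this
cylinder. In the first case, (d) gives $v'\ge v+cg$ on $\{\rho\ge\eta/2,\ 4\le t\le100\}$. Let $\e$
be a small multiple of $g$. By (e) and equicontinuity, $v'\ge T_{e^\e}v$ on the set $\{\rho\ge\eta\}$
of the solution $T_{e^\e}v$, for the same times. We apply Lemma \ref{lem-layer}(i) to $T_{e^\e}v$
on $[4,100]$ and obtain $k_1(100)\ge e^{\e/2}$. In the second case, Lemma \ref{lem-layer}(ii)
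lowers $k_2$ in the same way.
\end{proof}

\begin{proposition}[Approximation]\label{prop-app}
Problem \eqref{NLEV} has a solution with $\beta\in[\beta_-,\beta_+]$ and $\max V=1$, such that
$U=t^{2\beta-1}V(xt^{-\beta})$ is normal for all $t>0$. Every bounded solution $v$ of \eqref{P} with
nonzero data in $C_c(\R^n)$ satisfies, for some $k,C>0$ and all large $t$,
\begin{equation}\label{eq-conv}
T_{k(1-Ct^{-\theta})}U\le v\le T_{k(1+Ct^{-\theta})}U .
\end{equation}
In particular the pair $(\beta,V)$ is unique.
\end{proposition}

\begin{proof}
Let $v$ be a maximal solution, and let $U$ be a limit of $v^s$ along a sequence $s\to\infty$. It
inherits \eqref{AB}, \eqref{Har}, (a), (b) and Corollary \ref{cor-cone} for all $t>0$. So it is
normal, by the proof of Lemma \ref{lem-shape}.

Fix $a>0$. By (a) and (b), Lemma \ref{lem-contr} applies to $v'=S_av$. Passing to the limit, we
find $S_aU=T_{k(a)}U$ for some $k(a)$. This number is unique, so $k(aa')=k(a)k(a')$. For $U$ we
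have $R(k(a))=a$, so $k(a)$ is monotone. Hence $k(a)=a^{1/\beta}$, and $U$ has the stated form.
The barriers $b^\pm$ give the bounds for $\beta$.

A bounded solution with nonzero data in $C_c(\R^n)$ has compact support at each time. It
becomes positive at the origin, by comparison with a translate of $b^-$. At that time it lies
between $T_{k_1}U$ and $T_{k_2}U$, and Lemma \ref{lem-contr} gives \eqref{eq-conv}. Applying
\eqref{eq-conv} to another self-similar solution, started at $t=1$, gives uniqueness.
\end{proof}

\section{Regularity of the free boundary}\label{sec-reg}

From now on $v$ is a maximal solution with nonzero data, or $v=U$. We denote the arrival time
by $\tau(x)=\inf\{t:v(x,t)>0\}$.

\begin{lemma}[Lipschitz bound and nondegeneracy]\label{lem-nd}
For large $t$, we have $t|Dv|\le CR$ and $t^2|v_t|\le CR^2$ in $\{v>0\}$. Moreover,
\[
-x\cdot Dv\ge\frac t2v_t\ge c\frac{R^2}t\qquad\text{where }0<\rho\le\eta .
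\]
\end{lemma}

\begin{proof}
(i) For $U$ we have $N=\beta J$ with $\beta<1/2$. The flows $v^s$ converge to $U$ in $C^1$ where
$\rho\ge\eta/2$, locally in time. So $J\ge2N$ on $\{\rho\ge\eta/2\}$ for large $t$. Also $J\ge-CN$ in
$\{v>0\}$, by Corollary \ref{cor-cone}. Lemma \ref{lem-layer}(iii) now gives $J\ge N$ in $\{v>0\}$ for
large $t$. Hence, by \eqref{AB},
\[
\lambda t|Dv|^2\le N\le2v+C_0R|Dv| ,
\]
and the upper bounds follow. Where $\rho\le\eta$, (c) gives $-x\cdot Dv\ge N-2v\ge tv_t/2$.

(ii) It remains to bound $v_t$ from below at a point $(x,1)$ with $R(1)=1$ and $0<v\le\eta$. Put
$\tau=\tau(x)$, so that $\tau\ge1/L_0$, and let $s$ be small. By Corollary \ref{cor-cone},
$v(\cdot,\tau-s)=0$ in $B_{cs}(x)$. Since $v(x,\tau+s)>0$, Corollary \ref{cor-fp} shows that $v\ge cs$
somewhere in $B_{cs}(x)\times[\tau-s,\tau+s]$. Using Corollary \ref{cor-cone} again, we get
\[
v(x,\tau+2s)\ge cs\qquad\text{for }0<s\le c .
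\]
Let $d=1-\tau$. If $d$ is not small, then $v_t\ge2v\ge c$ at $(x,1)$. If $d$ is small, consider the
solution $\hat v(y,s)=v(x+dy,\tau+ds)/d$. It is uniformly Lipschitz, with $\hat v_s\ge0$ and
$cs\le\hat v(0,s)\le Cs$ for $0\le s\le1$. Thus $\hat v_s(0,s)\ge c$ for some $s\in[c,1/2]$. The
H\"older estimate and the weak Harnack inequality for $\hat w_s$ give $\hat v_s(0,1)\ge c$.
\end{proof}

Let us normalize at a large time, move a free boundary point to the origin, and take the
$x_n$-axis in the inward radial direction. Then, in a ball of universal radius,
\begin{equation}\label{eq-nd}
v_t\ge C_*^{-1},\qquad v_{x_n}\ge C_*^{-1},\qquad |Dv|+v_t\le C_*\qquad\text{in }\{v>0\}.
\end{equation}
So $\{v>0\}$ is a Lipschitz epigraph in the direction $e_n$, and $v$ is comparable to the distance
to its boundary. These conditions are invariant under $v\mapsto v(rx,rt)/r$.

\begin{lemma}[A family of subsolutions]\label{lem-sub}
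Assume \eqref{eq-nd} in $\cB_3$, and put $\phi=\delta(\frac14-|x|^2-t^2)$, with $\delta=\delta(C_*)$ small.
For small $\e>0$, there is a subsolution $v_\e$ in $\cB_2$ such that
\[
v(x,t+\e\phi)\le v_\e\le(1+2\e)\,v(x,t+\e\phi).
\]
\end{lemma}

\begin{proof}
For $|\sigma|\le1$, put $z=v(x,t+\e\sigma)$ and
\[
H(x,t,z)=z-\frac{(\sigma-\phi)^2}{\delta z},\qquad v_\e=\max_{|\sigma|\le1}\,(z+\e H)_+ ,
\]
where $(z+\e H)_+$ is taken to be $0$ when $z=0$. This function is continuous. With
$z_0=v(x,t+\e\phi)$, the choice $\sigma=\phi$ gives $v_\e\ge(1+\e)z_0$. Suppose $v_\e>0$, and let $\sigma$
be a maximizer. Then
\[
\e\frac{(\sigma-\phi)^2}{\delta z}\le(1+\e)(z-z_0)\le2C_*\e|\sigma-\phi| .
\]
So $b=(\sigma-\phi)/(\delta z)$ satisfies $|b|\le2C_*$. Consequently $z\le z_0+2C_*^2\e\delta z$, which gives
the upper bound.

Now let a test function touch $v_\e$ from above at such a point, and freeze $\sigma$. The function
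$Z=z+\e H$ has $Z_z\ge1$. By inverting it we obtain a test function for $z$, so we may compute as
if $z$ were a smooth subsolution satisfying \eqref{eq-nd}. With $p=Dz$,
\begin{gather*}
H=z(1-\delta b^2),\qquad H_z=1+\delta b^2,\qquad H_x=2b\phi_x,\qquad H_t=2b\phi_t,\\
\Xi=2b\phi_{xx}-\frac2{\delta z}(\phi_x+\delta bp)^{\otimes2}.
\end{gather*}
Hence $Z/z$ and $Z_z$ both equal $1+\e+O(\e\delta)$, while $H_x$, $H_t$ and $z\Xi$ are $O(\delta)$. For the
composite function $Z$ this gives
\begin{align*}
\p_tZ&=Z_zz_t+O(\e\delta),\\
\gamma ZD^2Z+DZ\otimes DZ&=\frac{ZZ_z}z\big(\gamma zD^2z+p\otimes p\big)+O(\e\delta).
\end{align*}
By $(F1)$ and $(F2)$,
\[
F(\gamma ZD^2Z+DZ\otimes DZ)-\p_tZ\ge Z_z\Big(\frac Zz-1\Big)z_t-C\e\delta
\ge\e\Big(\frac1{2C_*}-C\delta\Big)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-holder}
Under \eqref{eq-nd}, $Dv/v_t$ is H\"older continuous in $\{v>0\}$ up to the free boundary, with
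constants depending only on $C_*$ and on universal constants.
\end{lemma}

\begin{proof}
Let $q=e\cdot Dv/v_t$ with $|e|=1$. Suppose that $q_-\le q\le q_+$ in $\cB_L\cap\{v>0\}$, where $L=L(C_*)$
is large, and put $\omega=q_+-q_-$. We show that the oscillation of $q$ in a fixed smaller ball is
at most $(1-c)\omega$. Iterating this at each free boundary point, and using the scaled estimates of
Lemma \ref{lem-pos}(i), then proves the lemma.

The functions $e\cdot Dv-q_-v_t$ and $q_+v_t-e\cdot Dv$ are nonnegative, and their sum is at least
$\omega/C_*$. The corresponding derivatives of $w$ satisfy \eqref{eq-diff}. Take a unit cylinder around
$(Ce_n,-4)$ on which $v\ge1$. After replacing $e$ by $-e$ if necessary, the first function is at least
$\omega/(2C_*)$ on half of it. Put $\eta_1=\delta/(16C_*)$. The weak Harnack inequality in the Lipschitz
epigraph gives $e\cdot Dv-q_-v_t\ge c\omega$ on $\cB_2\cap\{v\ge\eta_1/2\}$. So for small $h>0$, the solution
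$v'=v(x+he,t-hq_-)$ satisfies
\[
v'\ge v\quad\text{in }\overline\cB_1,\qquad
v'\ge v+ch\omega\quad\text{on }\overline\cB_1\cap\{v=\eta_1\}.
\]

We compare $v'$ with $v_\e$ in $\cK=\overline\cB_1\cap\{v\le\eta_1\}$, where $\e$ is a small multiple of
$h\omega$. Since $v_t\ge1/C_*$, Lemma \ref{lem-sub} gives
\[
v_\e\le v\big(x,t+\e(\phi+\delta/4)\big)\qquad\text{in }\cK .
\]
On $\p\cB_1$ the right-hand side is $v(x,t-\e\delta/2)$, so $v_\e\prec v\le v'$. On $\{v=\eta_1\}$ we have
$v_\e\le v+C\e<v'$. Lemma \ref{lem-cp} yields $v'\ge v(x,t+\e\phi)$ in $\cK$. Letting $h\to0$, we obtain
$q\ge q_-+c\omega$ in $\cB_r\cap\{v>0\}$, with $r=\min(1/4,\eta_1/C_*)$.
\end{proof}

\begin{theorem}[Eventual regularity]\label{thm-reg}
Suppose that $F$ satisfies $(F1)$ and $(F2)$, and let $v$ be the pressure of the maximal solution of
\eqref{eq-u}. There are a universal $\alpha>0$ and a finite time $t_0$ such that the following holds
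for $t\ge t_0$.
\begin{enumerate}[(i)]
\item The free boundary is a $C^{1,\alpha}$ hypersurface in space-time, and each $\p\Omega(t)$ is a
$C^{1,\alpha}$ radial graph over the unit sphere.
\item The pressure is $C^1$ in the closure of $\{v>0\}$, and $v_t=F(Dv\otimes Dv)>0$ on the free boundary.
\item As $t\to\infty$, $t^{-\beta}\p\Omega(t)$ converges in $C^1$, at an algebraic rate, to a dilate of
$\p\{V>0\}$.
\end{enumerate}
Statements (i) and (ii) hold for $U$ at all times.
\end{theorem}

\begin{proof}
(i) For small $h>0$, the level set $\{v=h\}$ is locally a graph $t=\tau_h(x)$ with $D\tau_h=-Dv/v_t$. By
Lemma \ref{lem-holder} these graphs are bounded in $C^{1,\alpha}$, and they converge to the graph of
$\tau$. Lemma \ref{lem-nd} gives $x\cdot D\tau\ge\tau/2$. Hence each ray from the origin meets $\p\Omega(t)$
exactly once, and transversally.

(ii) Let points $(x_j,t_j)\in\{v>0\}$ tend to a free boundary point, where $Dv/v_t$ has the limit $q_0\ne0$.
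Put $d_j=t_j-\tau(x_j)$. A subsequence of $v(x_j+d_jx,\tau(x_j)+d_jt)/d_j$ converges to a solution
$g(t+q_0\cdot x)$, and the convergence is $C^1$ where the limit is positive. Here $g(0)=0$, and
$c\le g'\le C$ on $(0,\infty)$. With $F_0=F(q_0\otimes q_0)$, the equation becomes
\[
g'=F_0\big(\gamma gg''+(g')^2\big),\qquad\text{that is,}\qquad\big(g^{1/\gamma}(F_0g'-1)\big)'=0 .
\]
It holds classically, because $g\in C^1(0,\infty)$. Since $g(0)=0$, we get $g'=1/F_0$. Therefore
$v_t(x_j,t_j)\to1/F_0$ and $Dv(x_j,t_j)\to q_0/F_0$, which proves (ii).

(iii) By \eqref{eq-conv}, the rescaled radial graphs converge uniformly at the rate $t^{-\theta}$. They are
bounded in $C^{1,\alpha}$, and we interpolate.
\end{proof}

\section{Square-root concavity of the pressure}\label{sec-conc}

We now assume $(F3)$, and consider only times for which Theorem \ref{thm-reg} holds. At each time,
$F(D^2w)=w_t/(\gamma v)$ is locally H\"older continuous in $\Omega(t)$. So by \cite[Theorems 6.6 and 8.1]{CC},
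$v$ has interior $C^{2,\alpha}$ estimates in $x$, and $D^2v$ is continuous in $\{v>0\}$. The function
$y=\sqrt v$ is a classical solution of
\begin{equation}\label{eq-y}
y_t=F(X),\qquad X=\gamma y^2D^2y+(\gamma+2)\,y\,Dy\otimes Dy .
\end{equation}
Let $\mu$ denote the largest eigenvalue of $D^2y$. The next lemma serves as a constant rank theorem. For
smooth operators, weak Harnack inequalities for eigenvalues of the Hessian appear in \cite{SW}. We avoid
differentiating $F$ by means of the weighted displacements of Kennington \cite{Ke}.

\begin{lemma}\label{lem-mu}
In the viscosity sense,
\[
\mu_t\le\gamma v\,\cM^+(D^2\mu)+C(|D\mu|+|\mu|)\qquad\text{in }\{v>0\},
\]
where $C$ depends only on local bounds for $y$, $Dy$ and $D^2y$, and on universal constants.
\end{lemma}

\begin{proof}
Let $\vp$ touch $\mu$ strictly from above at $(x_0,t_0)$, and fix $\delta>0$. We maximize
\[
\frac{y(x+h,t)+y(x-h,t)-2y(x,t)}{|h|^2}-\vp(x,t)-\delta\log^2\frac{|h|}r
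\]
over $(x,t)$ near $(x_0,t_0)$ and $r/2\le|h|\le2r$. As $r\to0$, the maximum value $\kappa$ tends to $0$, and at
the maximum point $(x,t)\to(x_0,t_0)$ and $|h|/r\to1$. Use the subscripts $\pm$ for values at $x\pm h$. Then
\[
y_++y_--2y-\Theta,\qquad \Theta=|h|^2\Big(\vp+\kappa+\delta\log^2\frac{|h|}r\Big),
\]
has an interior maximum equal to zero. With $E=|\vp|+|D\vp|+|\kappa|+\delta$, we have
\[
|\Theta|+|\Theta_x|\le CE|h|^2,\qquad|\Theta_h|+|\Theta_{xh}|\le CE|h|,\qquad|\Theta_{hh}|\le CE .
\]
Write $p=Dy$. The first order conditions give $p_++p_--2p=O(E|h|^2)$ and $p_\pm-p=O(E|h|)$. Since
$y_\pm-y=O(|h|)$, it follows that
\[
y_+p_+^{\otimes2}+y_-p_-^{\otimes2}-2yp^{\otimes2}=O(E|h|^2).
\]
Next we move $x$ by $y\xi$ and $h$ by $\frac12(y_+-y_-)\xi$. The points $x\pm h$ then move by
$(y_\pm-\Theta/2)\xi$, and the second order condition gives
\[
y_+^2D^2y_++y_-^2D^2y_--2y^2D^2y\le|h|^2\big(y^2D^2\vp+CE\,I\big).
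\]
By \eqref{eq-y}, $(F3)$ and $(F1)$,
\[
|h|^2\vp_t=F(X_+)+F(X_-)-2F(X)\le\cM^+(X_++X_--2X).
\]
So $\vp_t\le\gamma v\,\cM^+(D^2\vp)+CE$. We let $r\to0$ and then $\delta\to0$.
\end{proof}

Let $\bar y(\cdot,t)$ be the concave envelope of the restriction of $y(\cdot,t)$ to $\overline{\Omega(t)}$. It is
defined on the convex hull of this set and vanishes on the boundary of the hull. We extend it by zero
and put $\bar v=\bar y^2$. The following argument is that of Alvarez, Lasry and Lions \cite{ALL}.

\begin{lemma}\label{lem-env}
The function $\bar v$ is a subsolution of \eqref{P}.
\end{lemma}

\begin{proof}
Let $\bar y(x,t)=\sum\theta_iy(x_i,t)>0$, where $x=\sum\theta_ix_i$, $\theta_i>0$ and $\sum\theta_i=1$. One of the
points, say $x_1$, lies in $\Omega(t)$. Suppose another lies on $\p\Omega(t)$. Moving it radially inward by
$s$ gains $c\sqrt s$, by Lemma \ref{lem-nd}, while the compensating motion of $x_1$ costs $O(s)$. So all
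the $x_i$ lie in $\Omega(t)$. This shows that $\bar y$ is lower semicontinuous in $(x,t)$. It is upper
semicontinuous by compactness.

If $\vp$ touches $\bar y$ from above at $(x,t)$, then for small $\xi_i$ and $s$,
\[
\vp\Big(x+\sum\theta_i\xi_i,\,t+s\Big)\ge\sum\theta_i\,y(x_i+\xi_i,\,t+s).
\]
Hence $Dy(x_i,t)=D\vp$ and $\vp_t=\sum\theta_iy_t(x_i,t)$. The choice $\xi_i=y(x_i,t)\xi$ gives
$\bar y^2D^2\vp\ge\sum\theta_i(y^2D^2y)(x_i,t)$. By $(F3)$, $\vp$ satisfies the subsolution inequality for
\eqref{eq-y}.
\end{proof}

\begin{proposition}[Strict square-root concavity of the profile]\label{prop-V}
The set $\{V>0\}$ is convex, and $D^2\sqrt V<0$ in it.
\end{proposition}

\begin{proof}
The subsolution $\bar U$ is self-similar and has the same maximum as $U$ at each time. Let $k\ge1$ be the
least number with $\bar U\le T_kU$, and suppose $k>1$. By \eqref{eq-diff}, the weak Harnack inequality and
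self-similarity, the contact set is open in the connected set $\{T_kU>0\}$. The two maxima differ, so it
is empty. Hence, for small $\e$ and all $t$, $\bar U\le T_{ke^{-\e}}U$ on the set $\{\rho\ge\eta\}$ of the latter
solution. Lemma \ref{lem-layer}(ii) gives $\bar U\le T_{ke^{-\e/2}}U$ at a large time, and so at all times.
This contradicts the choice of $k$. Therefore $\bar U=U$ and $\mu\le0$.

For small $\e$, the maximum of $\sqrt V+\e|x|^2$ over $\supp V$ is attained in $\{V>0\}$, and $\mu<0$ there. By
Lemma \ref{lem-mu}, the weak Harnack inequality and self-similarity, the set $\{\mu=0\}$ is open. So it is
empty.
\end{proof}

We turn to the normalized flows $v^s$ with $s$ large, and drop the superscript. We work on a fixed time
interval such as $[1/4,3]$. There $v$ is uniformly Lipschitz, and Lemma \ref{lem-nd} gives $v_t\ge c$ and
$-x\cdot Dv\ge c$ where $0<v\le c$.

\begin{lemma}\label{lem-steps}
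Let $d$ be small, $0<\e\le d^{16}$, and $a,b\ge0$. The following statements hold for times in $[1/2,2]$, with
constants independent of $s$.
\begin{enumerate}[(i)]
\item If $\bar v\le v+C\e$ at some time, then $\mu\le\e^\alpha d^{-C}$ on $\{v\ge d/4\}$ at that time.
\item If in addition $\mu\le-b$ on $\{v\ge d\}$ and $bd^2\ge C\sqrt\e$, then $\bar v=v$ on $\{v\ge2d\}$ at that time.
\item Suppose that for $t\ge t_0$ we have $\mu\le a$ on $\{v\ge d/4\}$ and $\mu\le-b$ on $\{v\ge d\}$. Then
$\mu\le-c_1b+Ca$ on $\{v\ge d/2\}$ for $t\ge t_0+d$.
\item Suppose that for $t\ge t_0$ we have $\bar v=v$ on $\{v\ge2d\}$ and $\bar v\le v(x,t+\e)$ on $\{v\le2d\}$. Then
$\bar v\le v(x,t+\e/2)$ on $\{v\le2d\}$ for $t\ge t_0+Cd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $y\le\bar y\le y+C\sqrt\e$, so the second differences of $y$ are at most $C\sqrt\e$. The $C^\alpha$ norm
of $D^2y$ is at most $d^{-C}$ on balls of radius $cd$ centered in $\{v\ge d/4\}$. Hence
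$r^2\mu\le C\sqrt\e+d^{-C}r^{2+\alpha}$ for $r\le cd$. We take $r=\e^{1/8}$.

(ii) Let $v(x,t)\ge2d$, and let $\pi$ be the affine function tangent to $y$ at $x$. Then $y\le\pi$ in $B_{cd}(x)$. On
the boundary of this ball, $\bar y\le\pi-cbd^2+C\sqrt\e\le\pi$. The function $\bar y-\pi$ is concave and is
nonnegative at $x$, so it is nonpositive in the rest of the convex hull. Thus $y\le\pi$ in $\Omega(t)$, and
$\bar y=y$ at $x$.

(iii) A point where $d/2\le v\le d$ is joined, by a radial segment of length at most $Cd$, to a point where
$v=2d$. In a space-time neighborhood of size $cd$ of this segment we have $d/4\le v\le3d$. We rescale $x$, $t$
and $v$ by $d$, which multiplies $\mu$, $a$ and $b$ by a common factor. By Lemma \ref{lem-mu}, $h=a-\mu\ge0$ then
satisfies $h_t\ge\cM^-(D^2h)-C(|Dh|+h)-Ca$ with uniform constants. The weak Harnack inequality gives the
claim.

(iv) Let $\kappa=c\e/d$. Since $v_t\ge c$, we have $(1-\kappa)v(x,t)\ge v(x,t-\e/4)$ wherever $v\le3d$. Put
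\[
\hat v(x,t)=(1-\kappa)\,v\big(x,t+\sigma(t)\big),\qquad\sigma(t)=2\e-\kappa(t-t_0).
\]
This is a time translate of $T_{1-\kappa}v$, and so it is a solution. Let $t_1=t_0+Cd$ be the time at which
$\sigma=\e/2$, and let $\cK$ be the part of $\{v\le2d,\ t_0\le t\le t_1\}$ over a large closed ball. On the bottom of
$\cK$,
\[
\bar v\le v(\cdot,t_0+\e)\prec v(\cdot,t_0+7\e/4)\le\hat v .
\]
On $\{v=2d\}$ we have $\bar v=v<v(x,t+\e/4)\le\hat v$. By Lemmas \ref{lem-cp} and \ref{lem-env}, $\bar v\le\hat v$ in
$\cK$. This gives the claim at the time $t_1$. For later times we start from a later $t_0$.
\end{proof}

\begin{theorem}[Eventual square-root concavity]\label{thm-conc}
Suppose that $F$ satisfies $(F1)$, $(F2)$ and $(F3)$, and let $v$ be the pressure of the maximal solution of
\eqref{eq-u}. There is a finite time $t_0$ such that, for every $t\ge t_0$, the set $\Omega(t)$ is convex and
\[
D^2\sqrt{v(x,t)}<0\qquad\text{for all }x\in\Omega(t).
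\]
\end{theorem}

\begin{proof}
It suffices to prove this for $v=v^s$ at the time $t=2$, for all large $s$. Put $d_j=2^{-j}$. With the constants
of Lemma \ref{lem-steps}, we fix $\ell$ such that $2^{-\ell}\le c_1/2$. Then we fix an integer $\nu\ge2\ell+16$ so large
that Lemma \ref{lem-steps}(i), with $\e=d^\nu$, gives $\mu\le d^{\ell+1}$. Let $j_0$ be large, and put
\[
t_{j_0}=1,\qquad t_{j+1}=t_j+C\nu d_j ,
\]
so that $t_j<2$ for all $j$. We claim that for large $s$, all $j\ge j_0$ and all $t\in[t_j,2]$,
\begin{equation}\label{eq-ind}
\begin{cases}
\bar v\le v(x,t+d_j^\nu)&\text{where }v\le2d_j,\\
\mu\le-d_j^\ell&\text{where }v\ge d_j,\\
\bar v=v&\text{where }v\ge2d_j .
\end{cases}
\end{equation}

(i) We begin with $j=j_0$. Proposition \ref{prop-V} and repeated use of Lemma \ref{lem-steps}(iii), with $a=0$,
show that $U$ satisfies $\mu\le-c\,c_1^{\,j}$ on $\{U\ge d_j,\ 1\le t\le2\}$. So if $j_0$ is large, $U$ satisfies
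$\mu\le-2d_{j_0}^\ell$ on $\{U\ge d_{j_0}/2\}$. We fix $j_0$ and let $s\to\infty$. Then $D^2v\to D^2U$ uniformly on this set,
which gives the second line of \eqref{eq-ind}. By \eqref{eq-conv} and Proposition \ref{prop-V},
\[
\bar v\le T_{1+\e}U\le T_{1+3\e}v,\qquad\text{where }\e\to0\text{ as }s\to\infty .
\]
This gives the first line. With Lemma \ref{lem-steps}(ii), it also gives the third.

(ii) Assume \eqref{eq-ind} for some $j$, and write $d=d_j$. Then $\bar v\le v+Cd^\nu$ everywhere, and so
$\mu\le d^{\ell+1}$ on $\{v\ge d/4\}$. By Lemma \ref{lem-steps}(iii),
\[
\mu\le-(c_1-Cd)d^\ell\le-(d/2)^\ell\qquad\text{on }\{v\ge d/2\},\quad t\ge t_{j+1}.
\]
This is the second line for $j+1$. The first line follows from $\nu$ applications of Lemma \ref{lem-steps}(iv).
The third follows from Lemma \ref{lem-steps}(ii), because $d^{\ell+2}$ is much larger than $d^{\nu/2}$.

Letting $j\to\infty$ at $t=2$, we find $\bar v=v$ in $\Omega(2)$ and $\mu<0$ there. The first line of \eqref{eq-ind} gives
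$\bar v=0$ outside $\Omega(2)$. Since $\bar v>0$ in the interior of the convex hull, $\Omega(2)$ is convex.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item Lemma \ref{lem-mu} also applies to the separable solution of the Dirichlet problem in a convex domain.
Combined with the concavity and the interior $C^2$ convergence proved in \cite{KL}, it gives eventual strict
square-root concavity on compact subsets without differentiability of $F$.
\item We do not prove that viscosity solutions of \eqref{eq-u} are unique. Theorems \ref{thm-reg} and
\ref{thm-conc} concern the maximal one.
\item For the Laplacian, the free boundary is eventually $C^\infty$ and the pressure itself is eventually concave,
\cite{KKV,LV}. We make neither claim for general $F$.
\end{enumerate}
\end{remark}

\end{document}
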